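\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hs}{\mathcal H}
\newcommand{\As}{\mathcal A}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Js}{\mathcal J}
\newcommand{\I}{\mathbf I}
\newcommand{\kk}{\mathbf k}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\m}{\mathfrak m}
\newcommand{\depth}{\mathfrak D}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\MT}{\mathrm{MT}(\Z)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
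\DeclareMathOperator{\Hom}{Hom}

\title[Multiple zeta values with two entries]{Multiple zeta values with any two entries generate the mixed Tate motives over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any two distinct positive integers $a$ and $b$, the Galois conjugates of the motivic multiple zeta values with entries in $\{a,b\}$ span all motivic multiple zeta values. In particular the totally even values generate the category of mixed Tate motives over $\Z$, and so do the totally odd ones.
\end{abstract}

\maketitle

\section{Introduction}

For an index $\kk=(k_1,\ldots,k_r)$ of positive integers with $k_r\ge2$, put
\[ \zeta(\kk)=\sum_{0<m_1<\cdots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}. \]
This multiple zeta value has weight $|\kk|=k_1+\cdots+k_r$, depth $r$ and entries $k_1,\ldots,k_r$.
A recurring question is how much is lost when the entries are restricted.
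Brown \cite{B1} proved that the motivic values with entries in $\{2,3\}$ form a basis, as Hoffman \cite{H} had predicted, and deduced that multiple zeta values generate the category $\MT$ of mixed Tate motives over $\Z$.
For related theorems on cyclotomic values and multiple $t$-values, see \cite{D,Gl,Mu}.

Restrictions on the parity of the entries bring in modular forms.
Modulo lower depth, period polynomials give relations among the totally odd values \cite{GKZ,B2,T}. They also give elements of the motivic Lie algebra whose leading terms, of depth 4, are invisible to these values \cite{B2}. See \cite{DMNW,L} for the resulting conjectures.
Ma and Tasaka \cite{MT} studied the triple zeta values with one even entry. They closed their paper with the observation, also made by Hirose and Sato, that the totally even values appear to span in depth 3 and even weight.

This paper answers the Galois-theoretic form of the question, in all weights and depths and for every set of entries.
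\begin{quote}
\emph{The motivic multiple zeta values with entries in a set $S$ of positive integers generate $\MT$ if and only if $S$ has at least two elements.}
\end{quote}
This is Corollary \ref{cor:S}. More precisely, every motivic multiple zeta value is obtained from those with entries in $\{a,b\}$ by applying just two of Brown's derivations repeatedly and taking linear combinations (Theorem \ref{thm:main}).
When $a\ge2$ and $b\ge4$, the entry $a$ may be required to be as rare as we please (Theorem \ref{thm:thin}).
If the larger entry is even, there is also a depth-graded version (Theorem \ref{thm:graded}).
For odd entries there is none, and Section 4 recalls the obstruction coming from the cusp form of weight 12. Thus that obstruction disappears once terms of lower depth are kept.

We do not prove that these families span by themselves, without Galois conjugation. The Broadhurst--Kreimer conjecture \cite{BK} and Brown's conjecture on totally odd values are not settled here.

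Our proof uses Brown's theorem, and borrows from \cite{B1} the idea of filtering indices by a level. The level here counts the entries smaller than $b$.
The new point is that on the graded pieces two derivations act through a pair of explicit matrices, evaluated at algebraically independent parameters. An argument of Goursat--Ribet type then takes the place of the $2$-adic estimates of \cite{B1}.

\section{Preliminaries}

\subsection{Motivic multiple zeta values}

We use the conventions of \cite{B1}.
For $l\ge0$ and $k_1,\ldots,k_r\ge1$ let
\[ \zeta^\m_l(k_1,\ldots,k_r)=I^\m(0;0^l,1,0^{k_1-1},\ldots,1,0^{k_r-1};1),\qquad \zeta^\m=\zeta_0^\m. \]
When $k_r=1$ this is the shuffle regularized value.
These elements span the graded algebra $\Hs$, in which $\zeta^\m(2)\ne0$.
With $\As=\Hs/\zeta^\m(2)\Hs$, there is a coaction $\Delta:\Hs\to\As\otimes\Hs$, given by Goncharov's formula \cite{G}. It makes $\Hs$ a representation of the Galois group of $\MT$.

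\begin{theorem}[{Brown \cite{B1}}]\label{thm:brown}
The $\zeta^\m(\kk)$ with all entries in $\{2,3\}$ form a basis of $\Hs$, and the Galois group of $\MT$ acts faithfully on $\Hs$.
\end{theorem}

We need the following properties of motivic iterated integrals \cite[\S2.4]{B1}.
For $n\ge1$, the element $I^\m(a_0;a_1,\ldots,a_n;a_{n+1})$ vanishes if $a_0=a_{n+1}$ or if $a_1=\cdots=a_n$. Moreover
\begin{align}
I^\m(1;a_1,\ldots,a_n;0)&=(-1)^nI^\m(0;a_n,\ldots,a_1;1),\label{eq:rev}\\
I^\m(0;a_1,\ldots,a_n;1)&=I^\m(0;1-a_n,\ldots,1-a_1;1),\label{eq:dual}\\
\zeta^\m_l(k_1,\ldots,k_r)&=(-1)^l\sum_{l_1+\cdots+l_r=l}\ \prod_{j=1}^r\binom{k_j+l_j-1}{l_j}\,\zeta^\m(k_1+l_1,\ldots,k_r+l_r).\label{eq:shift}
\end{align}

Let $\Ls=\As_{>0}/\As_{>0}^2$.
For each odd $n\ge3$ fix a linear form $\lambda_n$ on $\Ls_n$ which takes the value 1 on the class of $\zeta^\m(n)$. We extend it to $\As$ and $\Hs$ by projection.
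Nothing below depends on the choice.
Brown's derivations are
\[ \partial_n=(\lambda_n\otimes{\rm id})\circ\Delta:\Hs_N\longrightarrow\Hs_{N-n}. \]
Every subcomodule of $\Hs$ is stable under them. By \cite[Eq.~(3.4)]{B1},
\begin{multline}\label{eq:cut}
\partial_nI^\m(a_0;a_1,\ldots,a_N;a_{N+1})=\sum_{p=0}^{N-n}\lambda_n\big(I^\m(a_p;a_{p+1},\ldots,a_{p+n};a_{p+n+1})\big)\\
\times I^\m(a_0;a_1,\ldots,a_p,a_{p+n+1},\ldots,a_N;a_{N+1}).
\end{multline}

\subsection{A formula for $\partial_n$}

Write $\lambda_n(l;\kk)=\lambda_n(\zeta^\m_l(\kk))$, and set $\lambda_n(l;\kk)=0$ for $l<0$.
For an index $B=(k_1,\ldots,k_j)$ with $j\ge2$, put $h=|B|-n$ and
\begin{equation}\label{eq:c}
c_n(B)=\lambda_n(k_1-h;k_2,\ldots,k_j)-\lambda_n(k_j-h;k_{j-1},\ldots,k_1)\qquad\text{if }h\ge2.
\end{equation}
Put $c_n(B)=0$ if $h<2$. Two properties are immediate.
\begin{itemize}
\item[(P1)] If $c_n(B)\neq0$, then $2\le|B|-n\le\max(k_1,k_j)$.
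\item[(P2)] Reversing $B$ changes the sign of $c_n(B)$. In particular $c_n(B)=0$ if $B$ is a palindrome.
\end{itemize}
Let $\I$ be the $\Q$-vector space with basis $[\kk]$, where $\kk$ runs over all indices, including the empty one. Extend $\zeta^\m$ linearly to $\I$, and define $d_n:\I\to\I$ by
\begin{equation}\label{eq:dn}
d_n[\kk]=\sum_{\substack{\kk=(B,\vv)\\|B|=n}}\lambda_n(0;B)\,[\vv]\ +\sum_{\kk=(\uu,B,\vv)}c_n(B)\,[\uu,|B|-n,\vv].
\end{equation}
In the second sum $B$ runs over the blocks of at least two consecutive entries of $\kk$.

\begin{proposition}\label{prop:dn}
We have $\partial_n\circ\zeta^\m=\zeta^\m\circ d_n$.
\end{proposition}

\begin{proof}
A term of \eqref{eq:cut} can be non-zero only if $a_p\ne a_{p+n+1}$ and the deleted letters are not all $0$. There are three possibilities.

If $p=0$, then $a_{n+1}=1$, and an initial block of weight $n$ is deleted. This gives the first sum in \eqref{eq:dn}.

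Let $p>0$ and $a_p=0$. Then $a_p$ belongs to the first entry of a block $B=(k_1,\ldots,k_j)$ with $j\ge2$, and $a_{p+n+1}$ is the letter $1$ which follows $B$. The block is replaced by one entry $h\ge2$. The deleted word is $0^{k_1-h}10^{k_2-1}\cdots10^{k_j-1}$, which gives the first term of \eqref{eq:c}.

Let $a_p=1$. Then $a_p$ is the first letter of such a block, and $a_{p+n+1}=0$ belongs to its last entry. The block is again replaced by an entry $h\ge2$. The deleted word is $0^{k_1-1}1\cdots0^{k_{j-1}-1}10^{k_j-h}$. As $n$ is odd, \eqref{eq:rev} gives the second term of \eqref{eq:c}.
\end{proof}

We shall need the values of $\lambda_n$ only in depths 1 and 2.

\begin{lemma}\label{lem:values}
Put $C_j=(-1)^j\binom{n-1}{j}$. For $l\ge0$ and $k,k_1,k_2\ge1$ we have
\begin{align*}
\lambda_n(l;k)&=C_l&&(l+k=n),\\
\lambda_n(l;k_1,k_2)&=\tfrac12\big(-C_l+C_{k_1-1}-C_{k_2-1}\big)&&(l+k_1+k_2=n).
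\end{align*}
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:shift}.
For $l=0$ the second one is Euler's evaluation of double zeta values of odd weight, taken modulo products. See \cite[Proposition 7]{Z}, and \cite[\S2.6]{MT} for the motivic statement, which includes $k_2=1$.

For general $l$, multiply both sides by $y_0^ly_1^{k_1-1}y_2^{k_2-1}$ and sum.
By \eqref{eq:shift}, the polynomial on the left is invariant under simultaneous translation of $y_0,y_1,y_2$.
So is the one on the right, because
\[ \sum_{l+m_1+m_2=n-2}C_l\,y_0^ly_1^{m_1}y_2^{m_2}=\frac{(y_1-y_0)^{n-1}-(y_2-y_0)^{n-1}}{y_1-y_2}, \]
and the other two sums arise from this one by permuting the variables.
The two polynomials agree at $y_0=0$, so they are equal.
\end{proof}

\subsection{Key lemma}

The next lemma is an instance of the method of Goursat and Ribet (cf.\ \cite{R}).

\begin{lemma}\label{lem:key}
Let $\s$ be a semisimple Lie algebra over $\Q$, generated by two elements $E$ and $F$.
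Let $\Omega$ be an algebraically closed field of characteristic $0$, and let $\tau_1,\ldots,\tau_d\in\Omega$ be algebraically independent over $\Q$.
Then $(\tau_1E,\ldots,\tau_dE)$ and $(\tau_1F,\ldots,\tau_dF)$ generate $(\s\otimes\Omega)^d$ as a Lie algebra over $\Omega$.
\end{lemma}

\begin{proof}
Let $\h$ be the subalgebra they generate. It maps onto each of the $d$ copies of $\s\otimes\Omega$.
Write $\s\otimes\overline\Q$ as a product of simple algebras $\s_j$, and let $E_j,F_j$ be the components of $E,F$.

We first show that $\h$ maps onto the product of any two simple factors of $(\s\otimes\Omega)^d$.
This is clear for two factors in the same copy.
Suppose it fails for the factor $j$ of the copy $t$ and the factor $j'$ of a copy $t'\neq t$.
Then the image of $\h$ is the graph of an isomorphism $\s_j\otimes\Omega\to\s_{j'}\otimes\Omega$, which sends $\tau_tE_j$ to $\tau_{t'}E_{j'}$ and $\tau_tF_j$ to $\tau_{t'}F_{j'}$.
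The Killing form of $\s_j$ is non-zero and $E_j,F_j$ generate $\s_j$. Hence some word of length $\ell\ge1$ in $\ad E_j,\ad F_j$ has trace $\gamma\neq0$.
If $\gamma'$ is the trace of the same word in $\ad E_{j'},\ad F_{j'}$, then $\gamma\tau_t^\ell=\gamma'\tau_{t'}^\ell$.
This is impossible, since $\gamma,\gamma'\in\overline\Q$.

Now let $\h$ be any subalgebra of a product $\h_1\times\cdots\times\h_q$ of simple Lie algebras which maps onto each factor and each pair of factors. We show by induction on $q$ that it is the whole product.
By induction it maps onto $\h_1\times\cdots\times\h_{q-1}$. The kernel is an ideal of $\h_q$.
If the kernel were zero, $\h$ would be the graph of a surjection $\h_1\times\cdots\times\h_{q-1}\to\h_q$. Such a surjection factors through a single $\h_i$, and then $\h$ does not map onto $\h_i\times\h_q$.
So the kernel is $\h_q$.
\end{proof}

\section{Multiple zeta values with two entries}

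\subsection{Statement of results}

For $b\ge3$ define two odd integers by
\[ (n_-,n_+)=\begin{cases}(b-1,\,b+1)&\text{if $b$ is even},\\(2b-1,\,2b+1)&\text{if $b\ge5$ is odd},\\(3,\,5)&\text{if }b=3.\end{cases} \]

\begin{theorem}\label{thm:main}
Let $1\le a<b$ and $b\ge3$. Then $\Hs$ is spanned over $\Q$ by the elements
\begin{equation}\label{eq:gens}
\partial_{m_1}\cdots\partial_{m_s}\,\zeta^\m(\kk),
\end{equation}
where $s\ge0$, each $m_i$ is $n_-$ or $n_+$, and all entries of $\kk$ lie in $\{a,b\}$.
\end{theorem}

\begin{theorem}\label{thm:thin}
Let $2\le a<b$, $b\ge4$ and $L\ge0$.
Theorem \ref{thm:main} remains true if we use only those $\kk$ in which every entry $a$ is immediately followed by at least $L$ entries $b$.
\end{theorem}

The indices in Theorem \ref{thm:thin} are counted by $1/(1-x^b-x^{a+Lb})$. So the exponential growth rate of this family tends to 1 as $L\to\infty$, whereas that of $\dim\Hs_N$ is $1.3247\ldots$.

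\begin{corollary}\label{cor:S}
Let $S$ be a set of positive integers.
The subcomodule of $\Hs$ generated by the $\zeta^\m(\kk)$ with entries in $S$ is $\Hs$ if and only if $|S|\ge2$.
This is also the condition for the Galois representations generated by these values to generate $\MT$ as a Tannakian category.
\end{corollary}

The theorem can also be read in the $f$-alphabet. Let
\[ \phi:\Hs\longrightarrow\Q\langle f_3,f_5,\ldots\rangle\otimes\Q[f_2] \]
be any isomorphism of algebra-comodules with $\phi(\zeta^\m(n))=f_n$ for odd $n$ (see \cite{B1} or \cite[\S2.1]{MT}).

\begin{corollary}\label{cor:f}
Let $a,b$ be as in Theorem \ref{thm:main}, and let $w=f_{i_1}\cdots f_{i_c}f_2^e$ be any monomial.
There are an index $\kk$ with entries in $\{a,b\}$ and a word $v$ in the two letters $f_{n_-},f_{n_+}$ such that $vw$ occurs in $\phi(\zeta^\m(\kk))$ with non-zero coefficient.
\end{corollary}

For example, $\partial_3$ and $\partial_5$ produce all of $\Hs$ from the values with entries $2$ and $4$. Likewise $\partial_9$ and $\partial_{11}$ produce it from the values with entries $3$ and $5$. The first steps are
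\[ \partial_3\zeta^\m(2,4)=2\zeta^\m(3),\quad \partial_9\zeta^\m(3,5,5)=-25\zeta^\m(4),\quad \partial_{11}\zeta^\m(3,5,5)=-\tfrac{275}{2}\zeta^\m(2). \]

\subsection{The level filtration}\label{sec:level}

Fix $1\le a<b$ with $b\ge3$, and put $e=\min(a,2)$.
Let $\I^{[e,b]}\subset\I$ be spanned by the indices whose entries lie between $e$ and $b$.
By (P1) it is stable under every $d_n$.
Call the number of entries different from $b$ the \emph{level} of an index. Let $\mathcal F_d\subset\I^{[e,b]}$ be spanned by the indices of level at most $d$, and let $\gr_d=\mathcal F_d/\mathcal F_{d-1}$.

\begin{lemma}\label{lem:level}
Each $d_n$ preserves $\mathcal F_d$. The only terms of \eqref{eq:dn} that can contribute to its action on $\gr_d$ are
\begin{itemize}
\item[(i)] those of the first sum in which all entries of $B$ equal $b$;
\item[(ii)] those of the second sum in which exactly one entry of $B$ differs from $b$, and $2\le|B|-n\le b-1$.
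\end{itemize}
\end{lemma}

\begin{proof}
Deleting a block does not raise the level, and preserves it only in case (i).
In the second sum a block $(b,\ldots,b)$ contributes nothing, by (P2).
Any other block contains at least one entry different from $b$ and is replaced by a single entry. So the level does not rise, and it is preserved only in case (ii).
\end{proof}

Let $Z$ be the $\Q$-vector space with basis $z_e,\ldots,z_{b-1}$, and put
\[ M_d=Z^{\otimes d}\otimes\Q[p_0,\ldots,p_d]. \]
We identify $M_d$ with the graded dual of $\gr_d$ by declaring the basis
\[ z_{i_1}\otimes\cdots\otimes z_{i_d}\otimes p_0^{n_0}\cdots p_d^{n_d}\quad\text{dual to}\quad[\{b\}^{n_0},i_1,\{b\}^{n_1},\ldots,i_d,\{b\}^{n_d}]. \]
Here $\{b\}^n$ stands for $n$ consecutive entries $b$.
For $X\in\End(Z)$, write $X^{(t)}$ for its action on the $t$-th tensor factor.

Put $\nu=1$ if $b$ is even and $\nu=2$ if $b$ is odd, and set
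\[ \tau_t=p_t^\nu-p_{t-1}^\nu\qquad(1\le t\le d). \]
These polynomials are algebraically independent and pairwise coprime. Define
\[ \alpha_i=c_{\nu b-1}(i,\{b\}^\nu)\quad(e\le i\le b-2),\qquad \beta_i=c_{\nu b+1}(i,\{b\}^\nu)\quad(3\le i\le b-1). \]
Define $E,F\in\End(Z)$ by $Ez_{i-1}=\beta_iz_i$ and $Fz_{i+1}=\alpha_iz_i$ for $i$ in these ranges, and by zero on the remaining basis vectors.
Thus $Ez_{b-1}=Fz_e=0$, and $Ez_1=0$ if $e=1$.

\begin{proposition}\label{prop:EF}
The transposes of $d_{\nu b+1}$ and $d_{\nu b-1}$ on $M_d$ are
\[ \mathbf E=\sum_{t=1}^d\tau_tE^{(t)}\qquad\text{and}\qquad\mathbf F=\sum_{t=1}^d\tau_tF^{(t)}. \]
All the numbers $\alpha_i$ and $\beta_i$ are non-zero.
\end{proposition}

\begin{proof}
Let $n=\nu b\pm1$. As $b$ does not divide $n$, case (i) of Lemma \ref{lem:level} does not occur.
In case (ii), let $B$ consist of one entry $i\le b-1$ and $j$ entries $b$. It is replaced by $h=i\mp1+(j-\nu)b$.
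Since $|h-i|\le b-2$, we must have $j=\nu$ and $h=i\mp1$.

By (P2), the block $(\{b\}^\nu,i)$ has the coefficient opposite to that of $(i,\{b\}^\nu)$. For $\nu=2$, the block $(b,i,b)$ has coefficient zero.
If $i$ is the $t$-th entry different from $b$, then using the block $(i,\{b\}^\nu)$ lowers $n_t$ by $\nu$, and using its reverse lowers $n_{t-1}$ by $\nu$.
Transposing gives the stated formulas.

We now compute $\alpha_i$ and $\beta_i$ from \eqref{eq:c} and Lemma \ref{lem:values}.
For even $b$,
\[ \alpha_i=(-1)^i\binom{b-2}{i-1},\qquad\beta_i=(-1)^i\binom{b}{i-1}-b. \]
The first is non-zero. The second is non-zero because $\binom b{i-1}>b$ for $2\le i-1\le b-2$.

Let $b$ be odd. With $C_j=(-1)^j\binom{2b-2}{j}$, we have
\[ \alpha_i=-\lambda_{2b-1}(b-i-1;b,i)=\tfrac12\big(C_{b-i-1}+C_{i-1}-C_{b-1}\big). \]
The integers $b-i-1$ and $i-1$ lie in $[0,b-2]$ and have odd sum. So one of $C_{b-i-1},C_{i-1}$ is negative, and the other is smaller than $C_{b-1}=\binom{2b-2}{b-1}$.
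Hence $\alpha_i<0$.

With $C_j=(-1)^j\binom{2b}{j}$, we have
\[ \beta_i=\lambda_{2b+1}(1;b,b)-\lambda_{2b+1}(b-i+1;b,i)=\tfrac12\big(2b+C_{b-i+1}+C_{i-1}-C_{b-1}\big). \]
The integers $b-i+1$ and $i-1$ lie in $[2,b-2]$ and have odd sum. So one of $C_{b-i+1},C_{i-1}$ is at most $-2b$, and the other is smaller than $C_{b-1}=\binom{2b}{b-1}$.
Hence $\beta_i<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove a statement about indices, in which no relation among multiple zeta values is used beyond the values of the $\lambda_n$.

\begin{proposition}\label{prop:formal}
The elements $d_{m_1}\cdots d_{m_s}[\kk]$, with $m_i$ and $\kk$ as in \eqref{eq:gens}, span $\I^{[e,b]}$.
\end{proposition}

Since $b\ge3$, the space $\I^{[e,b]}$ contains all indices with entries in $\{2,3\}$. So Theorem \ref{thm:main} follows from Propositions \ref{prop:formal} and \ref{prop:dn} and Theorem \ref{thm:brown}.

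\begin{proof}[Proof of Proposition \ref{prop:formal}]
By induction on $d$, it is enough to show that the elements coming from indices $\kk$ of level $d$ span $\gr_d$.
This is clear for $d=0$, so let $d\ge1$.

Let $\Cs$ be the unital $\Q$-algebra of operators on $M_d$ generated by the transposes of $d_{n_-}$ and $d_{n_+}$.
Let $\pi:M_d\to\Q[p_0,\ldots,p_d]$ take the coefficient of $z_a^{\otimes d}$.
The values of $m\in M_d$ on the indices of level $d$ with entries in $\{a,b\}$ are the coefficients of the polynomial $\pi(m)$.
Each weight piece of $\gr_d$ is finite-dimensional. By duality we therefore have to prove:
\begin{equation}\label{eq:goal}
\text{for every non-zero $m\in M_d$ there is $u\in\Cs$ with $\pi(um)\ne0$.}
\end{equation}

The operators in $\Cs$ are linear over $\Q[p_0,\ldots,p_d]$. For $b\ge4$ this is Proposition \ref{prop:EF}, and for $b=3$ we shall see it in Case 3.
Let $\Omega$ be an algebraic closure of $\Q(p_0,\ldots,p_d)$. View $m$ as a vector of $Z^{\otimes d}\otimes\Omega$, and $\Cs$ as a subring of $\End(Z^{\otimes d}\otimes\Omega)$.
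Since $\pi$ extends $\Omega$-linearly, it suffices to find $u$ in the $\Omega$-span $\Omega\Cs$.

\medskip
\emph{Case 1: $a\ge2$ and $b\ge4$.}
Here $Z$ has the basis $z_2,\ldots,z_{b-1}$.
The operator $E$ is nilpotent and its kernel is the line through $z_{b-1}$. So every non-zero subspace stable under $E$ contains $z_{b-1}$. If it is also stable under $F$, it is everything.
This holds over any extension of $\Q$. Hence the Lie algebra $\s$ generated by $E$ and $F$ acts absolutely irreducibly on $Z$.
It consists of traceless operators, so it is semisimple \cite[\S19.1]{Hu}.

By Lemma \ref{lem:key}, the operators $\mathbf E$ and $\mathbf F$ generate the Lie algebra $(\s\otimes\Omega)^d$, acting factor by factor on $Z^{\otimes d}\otimes\Omega$.
By Burnside's theorem $\s$ generates $\End(Z)$ as an associative algebra. Therefore
\begin{equation}\label{eq:full}
\Omega\Cs=\End(Z^{\otimes d}\otimes\Omega),
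\end{equation}
which proves \eqref{eq:goal}.

\medskip
\emph{Case 2: $a=1$ and $b\ge4$.}
Now $E$ and $F$ kill $z_1$, and they induce the operators of Case 1 on $\overline Z=Z/\Q z_1$.
So they lie in $\s\ltimes\mathfrak t$, where $\mathfrak t=\Hom(\overline Z,\Q z_1)$.
We extend scalars to $\Omega$ without changing the notation.
Let $\h\subset(\s\ltimes\mathfrak t)^d$ be the Lie algebra generated by $(\tau_tE)_t$ and $(\tau_tF)_t$. By Lemma \ref{lem:key} it maps onto $\s^d$.

The kernel $\mathfrak r=\h\cap\mathfrak t^d$ is an $\s^d$-submodule of $\mathfrak t^d$.
The $d$ summands of $\mathfrak t^d$ are irreducible and pairwise non-isomorphic, because $\dim\overline Z\ge2$. So $\mathfrak r$ is the sum of some of them.

Suppose that the $t$-th summand is missing. Then $\mathfrak r$ acts trivially on the $t$-th copy of $Z$, and $\h$ acts on that copy through the semisimple algebra $\s^d$.
By Weyl's theorem the line through $z_1$ has a complement $Z'$ stable under $E$ and $F$.
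This complement contains $z_{b-1}+cz_1$ for some $c$. Applying $F^{b-2}$ to this vector gives $\alpha_1\cdots\alpha_{b-2}\,z_1\in Z'$, a contradiction.
Hence $\mathfrak r=\mathfrak t^d$.

Let $e_{ij}\in\End(Z)$ be the matrix unit sending $z_j$ to $z_i$. We have shown that
\begin{equation}\label{eq:units}
e_{1i}^{(t)}\in\Omega\Cs\qquad(1\le t\le d,\ 2\le i\le b-1).
\end{equation}
Choose a tensor $z_{i_1}\otimes\cdots\otimes z_{i_d}$ whose coefficient in $m$ is non-zero. Let $u$ be the product of the $e^{(t)}_{1i_t}$ over those $t$ with $i_t\ne1$.
Then $\pi(um)$ equals that coefficient, which proves \eqref{eq:goal}.

\medskip
\emph{Case 3: $b=3$.}
If $a=2$ there is nothing to prove, since $\I^{[2,3]}$ is spanned by the indices with entries in $\{a,b\}$.
Let $a=1$, so that $Z$ has the basis $z_1,z_2$.
By Proposition \ref{prop:EF}, the transpose of $d_5$ is $\mathbf F=\alpha_1\sum_t\tau_te_{12}^{(t)}$.

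For $d_3$, Lemma \ref{lem:level} leaves the deletion of an initial entry $3$, and the blocks $(2,3)$ and $(3,2)$.
Since $c_3(2,3)=3$, the transpose of $d_3$ is
\[ \mathbf H=p_0+3\sum_{t=1}^d(p_t-p_{t-1})\,e_{22}^{(t)}. \]
It follows that
\[ (\ad\mathbf H)^j\,\mathbf F=\alpha_1\sum_{t=1}^d\big(3p_{t-1}-3p_t\big)^j\,\tau_t\,e_{12}^{(t)}\qquad(j\ge0). \]
The elements $p_{t-1}-p_t$ are distinct. A Vandermonde determinant then gives \eqref{eq:units}, and we conclude as in Case 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}

We are in Case 1. By the same duality, it suffices to prove the following for $d\ge1$. For every non-zero $m\in M_d$ there is $u\in\Cs$ such that $\pi(um)$ contains a monomial divisible by $(p_1\cdots p_d)^L$.

Put $q=(\dim Z)^{d-1}$, and let
\[ s_{2q}(X_1,\ldots,X_{2q})=\sum_{\sigma\in\mathfrak S_{2q}}{\rm sgn}(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(2q)}. \]
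By the theorem of Amitsur and Levitzki \cite{AL}, this polynomial vanishes on $q\times q$ matrices over any commutative ring. It does not vanish identically on larger matrices over a field.
We have $\dim Z\ge2$, and $s_{2q}$ is multilinear. So by \eqref{eq:full} it takes a non-zero value $c\in\Cs$ on some elements of $\Cs$.

Modulo $\tau_t$, the operators $\mathbf E$ and $\mathbf F$ act only on the tensor factors other than the $t$-th. So the reduction of $\Cs$ modulo $\tau_t$ lies in a ring of $q\times q$ matrices, and $c\equiv0\pmod{\tau_t}$.
Hence all matrix entries of $c$ are divisible by $\tau_1\cdots\tau_d$.

Let $\Js$ be the two-sided ideal of $\Cs$ generated by $c$.
The algebra \eqref{eq:full} is simple, so $\Omega\Js$ is the whole algebra, and so is $\Omega\Js^j$ for every $j\geq 1$.
Thus there is $u\in\Js^{L+1}$ with $\pi(um)\ne0$, and this polynomial is divisible by $(\tau_1\cdots\tau_d)^L$.
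Order monomials lexicographically with $p_d>\cdots>p_0$. The leading monomial of $\tau_t$ is $p_t^\nu$. So the leading monomial of $\pi(um)$ is divisible by $(p_1\cdots p_d)^L$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:S}]
Let $S$ contain two integers $a<b$.
If $b\ge3$, Theorem \ref{thm:main} shows that the subcomodule in question is $\Hs$.
If $(a,b)=(1,2)$, we use the duality \eqref{eq:dual}. The word of an index with entries in $\{2,3\}$ has no two consecutive letters $1$. So its dual has no two consecutive letters $0$, and is the word of an index with entries in $\{1,2\}$. These values therefore span $\Hs$ already.
In both cases the Galois group acts faithfully on the subcomodule, by Theorem \ref{thm:brown}. This means that its finite-dimensional subrepresentations generate $\MT$.

Conversely, $\zeta^\m(\{a\}^r)$ vanishes for $a=1$ and $r\ge1$. For $a\ge2$ it is a polynomial in single zeta values, by the harmonic product \cite{S}.
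These polynomials form a subcomodule on which the unipotent radical of the Galois group acts through its abelianization. So they generate neither $\Hs$ nor $\MT$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:f}]
Take for $\lambda_n$ the coefficient of the one-letter word $f_n$.
Under $\phi$, the map $\partial_n$ then removes an initial letter $f_n$ and kills the words that begin otherwise.
By Theorem \ref{thm:main}, the monomial $w$ occurs in the image of some element \eqref{eq:gens}. Take $v=f_{m_s}\cdots f_{m_1}$.
\end{proof}

\section{Depth-graded values and period polynomials}

\subsection{Statement of results}

Let $\depth_r\Hs$ be spanned by the values of depth at most $r$. For $\kk$ of depth $r$, let $\zeta^\m_\depth(\kk)$ be the class of $\zeta^\m(\kk)$ in $\depth_r\Hs/\depth_{r-1}\Hs$.
Every term of \eqref{eq:dn} lowers the depth. So $\partial_n$ induces a map $\overline\partial_n$ on $\gr^\depth\Hs$ which lowers the depth by one.
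Its matrix coefficients are the integers denoted by $e$ in \cite[\S2.4]{MT}.

\begin{theorem}\label{thm:graded}
Let $1\le a<b$, with $b\ge4$ even.
Every $\zeta^\m_\depth(\mathbf l)$ whose entries lie between $\min(a,2)$ and $b$ is a $\Q$-linear combination of elements
\[ \overline\partial_{m_1}\cdots\overline\partial_{m_s}\,\zeta^\m_\depth(\kk), \]
where $m_i\in\{b-1,b+1\}$ and all entries of $\kk$ lie in $\{a,b\}$.
In particular, the maps $\overline\partial_n$ produce every depth-graded value without an entry $1$ from the totally even ones.
\end{theorem}

There is no such statement when $a$ and $b$ are odd and at least 3.
A block of two odd entries is replaced in \eqref{eq:dn} by an odd entry $h\ge3$. So the span of the totally odd depth-graded values is stable under all $\overline\partial_n$.

This span is not everything, even modulo $\zeta^\m(2)$, because of period polynomials.
The even period polynomial of the cusp form of weight 12 gives the element
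\[ \rho=\{\sigma_3,\sigma_9\}-3\{\sigma_5,\sigma_7\} \]
of the motivic Lie algebra. It has depth 4, and its leading term is a non-zero multiple of Brown's exceptional element $\mathbf e_{12}$. This element pairs to zero with the totally odd values \cite[\S\S8 and 10]{B2}.
By Corollary \ref{cor:S}, however, $\rho$ acts non-trivially on the comodule generated by the values with entries $3$ and $5$.
Accordingly, the proof for odd $b$ used blocks of three entries, which lower the depth by two.

\subsection{Proof of Theorem \ref{thm:graded}}

Let $\overline d_n$ consist of the terms of \eqref{eq:dn} that lower the depth by exactly one. By Proposition \ref{prop:dn}, we have $\overline\partial_n\circ\zeta^\m_\depth=\zeta^\m_\depth\circ\overline d_n$.
The proof of Lemma \ref{lem:level} treats each term separately, so $\overline d_n$ preserves $\I^{[e,b]}$ and its level filtration.

For even $b$ and $n=b\pm1$, the proof of Proposition \ref{prop:EF} shows that only blocks of two entries contribute to the action of $d_n$ on $\gr_d$. Hence $\overline d_n$ and $d_n$ agree on $\gr_d$.
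The proof of Proposition \ref{prop:formal} uses only this action. It therefore shows that the elements $\overline d_{m_1}\cdots\overline d_{m_s}[\kk]$ span $\I^{[e,b]}$.
They are homogeneous for the depth, and applying $\zeta^\m_\depth$ gives the first assertion.
For the second, take $a=2$ and let $b$ grow. \qed

\section{Further remarks}

The derivations in Theorem \ref{thm:main} cannot be omitted in general. For $2\le a<b$ and $(a,b)\neq(2,3)$, the number of indices with entries in $\{a,b\}$ grows at a smaller exponential rate than $\dim\Hs_N$.

Counting does not rule out that the set of all totally even values spans $\Hs_N$ for even $N$. This would extend the observation at the end of \cite{MT} to every depth.
In fact the count suggests a basis. From $\sum_N\dim\Hs_N\,x^N=1/(1-x^2-x^3)$ we get
\[ \sum_{n\ge0}\dim\Hs_{2n}\,z^n=\frac{1-z}{(1-z)^2-z^3}=\frac{1}{1-z-z^3-z^4-z^5-\cdots}. \]
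The right-hand side counts the totally even indices in which every entry $\ge4$ is immediately preceded by an entry $2$.
We do not know whether the corresponding values form a basis of $\Hs_{2n}$.
By Theorem \ref{thm:thin} or Theorem \ref{thm:main}, the totally even values of weight $2n$ span $\Hs_{2n}$ for all $n$ if and only if their span is stable under the four operators $\partial_i\partial_j$ with $i,j\in\{3,5\}$.
Indeed, an element \eqref{eq:gens} of even weight with $(a,b)=(2,4)$ involves an even number of derivations.

\begin{thebibliography}{DMNW}

\bibitem[AL]{AL} S.~A.~Amitsur and J.~Levitzki, \emph{Minimal identities for algebras}, Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

\bibitem[BK]{BK} D.~J.~Broadhurst and D.~Kreimer, \emph{Association of multiple zeta values with positive knots via Feynman diagrams up to 9 loops}, Phys. Lett. B \textbf{393} (1997), 403--412.

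\bibitem[B1]{B1} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[B2]{B2} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.

\bibitem[D]{D} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbf G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 101--141.

\bibitem[DMNW]{DMNW} C.~Dietze, C.~Manai, C.~N\"obel and F.~Wagner, \emph{Totally odd depth-graded multiple zeta values and period polynomials}, arXiv:1708.07210.

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.

\bibitem[Gl]{Gl} C.~Glanois, \emph{Motivic unipotent fundamental groupoid of $\mathbb G_m\setminus\mu_N$ and Galois descents}, J. Number Theory \textbf{160} (2016), 334--384.

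\bibitem[G]{G} A.~B.~Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

\bibitem[H]{H} M.~E.~Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra \textbf{194} (1997), 477--495.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[L]{L} J.~Li, \emph{Depth-graded motivic Lie algebra}, arXiv:1801.02145.

\bibitem[MT]{MT} D.~Ma and K.~Tasaka, \emph{Relationships between multiple zeta values of depths 2 and 3 and period polynomials}, arXiv:1707.08178.

\bibitem[Mu]{Mu} T.~Murakami, \emph{On Hoffman's $t$-values of maximal height and generators of multiple zeta values}, Math. Ann. \textbf{382} (2022), 421--458.

\bibitem[R]{R} K.~A.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976), 751--804.

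\bibitem[S]{S} I.~Soud\`eres, \emph{Motivic double shuffle}, Int. J. Number Theory \textbf{6} (2010), 339--370.

\bibitem[T]{T} K.~Tasaka, \emph{On linear relations among totally odd multiple zeta values related to period polynomials}, arXiv:1402.3391.

\bibitem[Z]{Z} D.~Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. \textbf{175} (2012), 977--1000.

\end{thebibliography}

\end{document}
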